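\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Information storage with shared entanglement]
{Classical information storage in an $n$-level system with shared entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alice knows the value of a random variable, and Bob has to act on it. She may send him one $n$-level system, classical or quantum. In addition, they share an entangled state, of which Bob holds a $d$-level part. By a theorem of Frenkel and Weiner, an unassisted classical message with $nd$ possible letters does at least as well in every game of this kind. We ask how many letters are really needed.

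For a classical bit, we lower the bound from $2d$ to $\frac12\log_2d+7$, and to the optimal value $3$ when the state is maximally entangled. For general states no constant suffices: a constant times $\log d/\log\log d$ letters may be necessary. This disproves the conjecture of Frenkel and Weiner that an entanglement-assisted bit can be simulated by two bits. The construction relies on Hadamard matrices and on an inconsistent system of linear equations modulo $2$.

For a qubit, and for all $n\ge3$, we show that $nd$ is the right order of magnitude. It is asymptotically exact as $n$ and $d$ grow, even for classical messages.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that Alice is told the value of a random variable $x$, that Bob must name a value $z$, and that the team is paid $f(x,z)$. Frenkel and Weiner \cite{FW} proved that sending Bob an $n$-level quantum system never yields a greater expected reward than sending him one of $n$ classical letters. Their theorem needs the system to be unentangled with anything that Bob already holds, as dense coding \cite{BW} shows.

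What if Bob does hold a $d$-level part of an entangled state? Once the message arrives, he has an $nd$-level system in his hands. The theorem applies to that system, so $nd$ classical letters are enough. This estimate treats the share that Bob had all along as if Alice had sent it, and one might expect it to be very wasteful.

Consider the following game. There are $k$ boxes. A set $R$ of them, drawn from a publicly known list of sets, is left empty, and a prize is put in each of the others. Alice sees $R$ and sends her message, and then Bob opens one box. With $m$ classical letters, a deterministic strategy of Bob amounts to a choice of $m$ boxes, and the team has to lose precisely when all of these lie in $R$. For example, if two out of four boxes are empty, uniformly at random, then with a classical bit the team loses with probability $1/6$. A maximally entangled pair of qubits reduces this to $(2-\sqrt2)/6$; see \cite{CLMW} and \cite[Appendix]{FW2}. So entanglement helps even a classical message.

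How much can it help? In \cite{FW2}, Frenkel and Weiner proved that four letters can replace a bit assisted by a \emph{maximally} entangled state of any dimension. They conjectured the same for all entangled states, and suggested that three letters might be enough. They also guessed that $n^2$ letters can always replace $n$ assisted ones. Tavakoli \cite{T} has recently refuted this last guess by showing that the advantage of an assisted \emph{trit} is unbounded; he also records the upper bound $nd$. To our knowledge, the conjectures about the bit have remained open.

Our main result is Theorem~\ref{main} in the next section. It shows that three letters do suffice for a bit with maximal entanglement. For a bit with arbitrary entanglement, however, the number of letters needed is unbounded, and we determine it to be $(\log d)^{1+o(1)}$. The bit is the only nontrivial message for which the bound $nd$ can be improved by more than a constant factor. For $n\ge3$, where unboundedness is due to \cite{T}, our contribution is quantitative: the lower bound is of order $nd$ uniformly, and is $(1-o(1))nd$ when $n$ and $d$ are large.

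Note that Bob receives no input of his own in these games. This sets them apart from the exclusion games of \cite{PJO}, for instance. A different extension of the theorem of \cite{FW}, to noisy systems without entanglement, is given in \cite{F}.

\bigskip\noindent
\textbf{Notations and terminology.}
We put $[k]=\{1,\dots,k\}$, and $\log$ is to base $2$. The matrix units are $e_{ij}$, and $\one$ is the identity matrix. \emph{Psdh} stands for positive semidefinite Hermitian. A \emph{POVM} is a finite sequence of psdh matrices with sum $\one$, and a \emph{density matrix} is psdh of trace $1$. The columns of a \emph{stochastic} matrix are probability distributions. Projections are orthogonal. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We shall use that any subset of the unit ball of a $D$-dimensional real normed space contains an $\epsilon$-net of itself with at most $(1+2/\epsilon)^D$ points.

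\section{Sets of channel matrices}

A strategy with $l$ inputs and $k$ outputs is summarized by its \emph{channel matrix} $A=(a_{ij})$, where $a_{ij}$ is the probability of output $i$ on input $j$. For $R\subseteq[k]$, we write $A_j(R)=\sum_{i\in R}a_{ij}$. Let $\mathcal C_m(k,l)$ be the convex hull of the stochastic $k\times l$ matrices that have at most $m$ nonzero rows. These are the matrices achievable with $m$ letters and shared randomness. Theorem~3 of \cite{FW} says that $\mathcal C_m(k,l)$ is also the convex hull of the matrices $(\tr E_i\rho_j)$, for POVMs $(E_i)$ and density matrices $\rho_j$ on $\C^m$.

Now give Bob a $d$-level share of an entangled state, with reduced density matrix $\sigma$. Nothing that Alice does can change $\sigma$. Conversely, it is standard that if she holds a purification of $\sigma$, then she can prepare any joint state of the message and of Bob's share that has this marginal. If that state is block diagonal, she can do it by measuring and sending the outcome; see \cite{HJW} or \cite[Lemma 1]{FW2}. This leads to the following definitions.

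\begin{Def}
Let $\mathcal Q_{n,d}(k,l)$ be the convex hull of the matrices $(\tr E_i\rho_j)$, where $E_1,\dots,E_k$ is a POVM on $\C^n\otimes\C^d$, and $\rho_1,\dots,\rho_l$ are density matrices on this space, all having the same partial trace $\sigma$ over $\C^n$. Let $\mathcal C_{n,d}(k,l)$ be defined in the same way, using only states of the form $\rho_j=\sum_he_{hh}\otimes\beta^h_j$.
\end{Def}

Thus, for a classical message,
\begin{equation}\label{classical}
a_{ij}=\sum_{h=1}^n\tr E^h_i\beta^h_j,\qquad \beta_j^h\ge0,\qquad\sum_{h=1}^n\beta^h_j=\sigma,
\end{equation}
where $(E^h_i)_i$ is the POVM that Bob uses on receiving the letter $h$. Maximal entanglement is the case $\sigma=\one/d$.

\begin{Def}
Let $q(n,d)$, resp.\ $c(n,d)$, be the least $m$ such that $\mathcal Q_{n,d}(k,l)$, resp.\ $\mathcal C_{n,d}(k,l)$, is contained in $\mathcal C_m(k,l)$ for all $k$ and $l$.
\end{Def}

In the language of \cite{DBTBV}, these are signaling dimensions. An expected reward is an arbitrary linear functional of $A$, so they are the least numbers of letters that match the assisted message in every game. Both are nondecreasing in $n$ and in $d$. The theorem of \cite{FW} states that $q(n,1)=n$, and it implies
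\begin{equation}\label{nd}
c(n,d)\le q(n,d)\le nd.
\end{equation}

\begin{Th}\label{main}
\textup{(a)} There is an absolute constant $\gamma>0$ such that, for $d\ge4$,
\[
\gamma\,\frac{\log d}{\log\log d}\le c(2,d)\le\frac12\log d+7.
\]

\textup{(b)} If $n=2$ and $\sigma=\one/d$, then every matrix \eqref{classical} is in $\mathcal C_3(k,l)$.

\textup{(c)} For all $d$, we have $q(2,d)\ge d/1200$, and $c(n,d)\ge nd/2000$ for $n\ge3$. Moreover,
\[
\lim_{\min(n,d)\to\infty}\frac{c(n,d)}{nd}=1,\qquad
\lim_{n\to\infty}\,\inf_d\frac{q(n,d)}{nd}=1.
\]
\end{Th}

The game with four boxes shows that $3$ cannot be replaced by $2$ in (b). We prove (b) and the upper bound of (a) in Section~\ref{upper}, the lower bound of (a) in Section~\ref{lower}, and (c) in Section~\ref{more}. We use two tests for membership in $\mathcal C_m$. The first is the method of \cite{FW}, and the second is the game with the boxes.

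\begin{Lemma}\label{test}
Let $A$ be a stochastic $k\times l$ matrix.

\textup{(i)} If some probability measure $P$ on $[k]^m$ satisfies $P(R^m)\le A_j(R)$ for all $R\subseteq[k]$ and all $j$, then $A\in\mathcal C_m(k,l)$.

\textup{(ii)} Suppose that every subset of $[k]$ of size at most $m$ is contained in one of the sets $R_1,\dots,R_l\subseteq[k]$. If $\sum_jA_j(R_j)<1$, then $A\notin\mathcal C_m(k,l)$.
\end{Lemma}

\begin{proof}
(i) Join each $I\in[k]^m$ to its entries. A set of sequences with neighborhood $R$ lies in $R^m$, so its measure is at most $A_j(R)$. The Supply--Demand Theorem \cite[Corollary 2.1.5]{LP} then gives a coupling of $P$ and $A_j$ supported on the edges. Condition these $l$ couplings on $I$. They become the columns of a stochastic matrix with at most $m$ nonzero rows, and $A$ is the $P$-average of these matrices.

(ii) If the nonzero rows of a stochastic matrix $B$ lie in $R_j$, then $B_j(R_j)=1$. Hence $\sum_jB_j(R_j)\ge1$ throughout $\mathcal C_m(k,l)$.
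\end{proof}

\section{Simulating an assisted bit}\label{upper}

Let $n=2$ in \eqref{classical}. Since $0\le\beta^1_j\le\sigma$, we can write $\beta^1_j=\sigma^{1/2}F_j\sigma^{1/2}$ with $0\le F_j\le\one$, and any such $F_j$ is allowed. Put $X_i=\sigma^{1/2}E^1_i\sigma^{1/2}$ and $Y_i=\sigma^{1/2}E^2_i\sigma^{1/2}$. Then
\begin{equation}\label{bit}
a_{ij}=\tr X_iF_j+\tr Y_i(\one-F_j),\qquad\sum_iX_i=\sum_iY_i=\sigma.
\end{equation}
For psdh matrices $X$ and $Y$, define
\begin{equation}\label{g}
g(X,Y)=\min_{0\le F\le\one}\bigl(\tr XF+\tr Y(\one-F)\bigr)
=\frac{\tr X+\tr Y-\|X-Y\|_1}2.
\end{equation}
The minimum is attained at a spectral projection of $X-Y$. With $X_R=\sum_{i\in R}X_i$ and $Y_R=\sum_{i\in R}Y_i$, the number $g(X_R,Y_R)$ is the least value that Alice can give to $A_j(R)$.

The following estimates are known from quantum hypothesis testing; for the first one, cf.\ \cite{NS}.

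\begin{Lemma}\label{gbounds}
If $0\le X,Y\le\lambda\one$, then
\[
\tr XY\le2\lambda\,g(X,Y)\qquad\text{and}\qquad g(X,Y)\le\|X^{1/2}Y^{1/2}\|_1.
\]
\end{Lemma}

\begin{proof}
For a projection $F$ attaining the minimum, we have
\begin{align*}
\tr XY=\|X^{1/2}Y^{1/2}\|_2^2
&\le2\|X^{1/2}FY^{1/2}\|_2^2+2\|X^{1/2}(\one-F)Y^{1/2}\|_2^2\\
&\le2\lambda\tr XF+2\lambda\tr Y(\one-F).
\end{align*}
The Powers--St\o rmer inequality $\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$ \cite{PS} gives $g(X,Y)\le\tr X^{1/2}Y^{1/2}$, whence the second claim.
\end{proof}

Put $\kappa=\|\sigma\|/\tr\sigma^2$. We have $\|\sigma\|\ge\tr\sigma^2\ge\max(\|\sigma\|^2,1/d)$, so $1\le\kappa\le\sqrt d$. Therefore Theorem~\ref{main}(b) and the upper bound in (a) are contained in the next statement.

\begin{Pro}\label{kappa}
The matrix \eqref{bit} is in $\mathcal C_m(k,l)$ for $m=6+\lceil\log\kappa\rceil$. If $\sigma=\one/d$, then it is in $\mathcal C_3(k,l)$.
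\end{Pro}

\begin{proof}
Draw a pair $(i_1,i_2)$ with probability $\tr X_{i_1}Y_{i_2}/\tr\sigma^2$. Then draw $r$ more indices independently, giving $i$ the probability $(\tr X_i+\tr Y_i)/2$. This defines a probability measure $P$ on $[k]^{2+r}$. (Two independent pairs are used in \cite{FW2}. For independent samples in a related problem, see \cite{BF}.)

Fix $R\subseteq[k]$ and put
\[
p=\frac{\tr X_RY_R}{\tr\sigma^2},\qquad t=\frac{\tr X_R+\tr Y_R}2,\qquad g=g(X_R,Y_R).
\]
These numbers lie in $[0,1]$, and $P(R^{2+r})=pt^r$. By Lemma~\ref{test}(i), it suffices to show that $pt^r\le g$. Let $p'$ and $g'$ be the corresponding numbers for the complement of $R$. Lemma~\ref{gbounds} and formula \eqref{g} give
\begin{equation}\label{pg}
p\le2\kappa g,\qquad p'\le2\kappa g',\qquad g=2t-1+g'.
\end{equation}

First let $\sigma=\one/d$, so that $\kappa=1$, and take $r=1$. If $t\le1/2$, then $pt\le g$ by \eqref{pg}. Let $t>1/2$. We have
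\[
p'=d\tr(\sigma-X_R)(\sigma-Y_R)=1-2t+p.
\]
Also, $p'$ is at most both $1-\tr X_R$ and $1-\tr Y_R$, so $p'\le1-t$. Thus
\[
g-pt\ge2t-1+\frac{p'}2-t(2t-1+p')=(2t-1)\left(1-t-\frac{p'}2\right)\ge0.
\]

For general $\sigma$, take $r=4+\lceil\log\kappa\rceil$. Put $\phi(u)=((1+u)/2)^r$ and $u_0=1/(2\kappa)$. By \eqref{pg}, we have $t^r\le\phi(g)$. Since $4+\log\kappa\le4\kappa$, we get
\[
\phi(u_0)\le\left(\frac{1+u_0}2\right)^{4+\log\kappa}\le\frac{e^2}{16\kappa}<u_0.
\]
If $g\le u_0$, then $pt^r\le2\kappa g\,\phi(u_0)\le g$. If $g\ge u_0$, then $pt^r\le\phi(g)\le g$, because $\phi$ is convex and $\phi(1)=1$.
\end{proof}

\section{A bit that is worth many letters}\label{lower}

We first turn the search for a strategy into a question about submatrices. For $S\subseteq[d]$, let $\Pi_S=\sum_{a\in S}e_{aa}$.

\begin{Lemma}\label{polar}
Let $\Gamma$ be a nonzero $d\times d$ matrix, and let $S_j,T_j\subseteq[d]$ for $j\in[l]$. Take the rows and the columns of $\Gamma$ as the $2d$ outputs, and let $R_j$ consist of the rows in $S_j$ and the columns in $T_j$. Then there is an $A\in\mathcal C_{2,d}(2d,l)$ with
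\[
A_j(R_j)\le\frac{\|\Pi_{S_j}\Gamma\,\Pi_{T_j}\|_1}{\|\Gamma\|_1}\qquad\text{for all }j.
\]
\end{Lemma}

\begin{proof}
We may assume that $\|\Gamma\|_1=1$. Write $\Gamma=U\sigma$, with $U$ unitary and $\sigma$ a density matrix. On the first letter, Bob measures $(U^*e_{aa}U)_a$ and outputs row $a$. On the second, he measures $(e_{bb})_b$ and outputs column $b$. Then $X_{R_j}=B^*B$ and $Y_{R_j}=C^*C$, where
\[
B=\Pi_{S_j}U\sigma^{1/2},\qquad C=\Pi_{T_j}\sigma^{1/2}.
\]
By polar decomposition, $\|X_{R_j}^{1/2}Y_{R_j}^{1/2}\|_1=\|BC^*\|_1=\|\Pi_{S_j}\Gamma\,\Pi_{T_j}\|_1$. Choose $F_j$ optimally in \eqref{bit} and apply Lemma~\ref{gbounds}.
\end{proof}

In view of Lemma~\ref{test}(ii), we want to cover all $m\times m$ submatrices of some $\Gamma$ by rectangles $S_j\times T_j$ whose total trace norm is less than $\|\Gamma\|_1$. The analogous comparison for ranks, with single entries to be covered, is Razborov's rank measure \cite{R}. Pitassi and Robere \cite{PR} made that measure exponentially large by combining unsatisfiable formulas with pattern matrices \cite{Sh}. We adapt their idea to the trace norm. Our formula is a random system of parity equations, as in \cite{Sch}. The two properties that we need are standard, but we include the proof.

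Write $|v|$ for the Hamming weight of $v\in\F_2^\nu$.

\begin{Lemma}\label{system}
Let $r\ge1$ and $\nu=40000r$. There is a system of equations $v_e\cdot z=b_e$ $(e\in[6\nu])$ in the unknown $z\in\F_2^\nu$, with all $|v_e|\le5$, such that
\begin{enumerate}
\item $\bigl|\sum_{e\in\Lambda}v_e\bigr|\ge|\Lambda|$ whenever $|\Lambda|\le r$;
\item every $z$ violates at least a quarter of the equations.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let each $v_e$ be the sum of five standard basis vectors, all drawn independently and uniformly. A set $\Lambda$ of size $t$ involves $5t$ draws. If $u$ of these repeat an earlier one, then the sum has weight at least $5t-2u$. So (1) can fail for $\Lambda$ only if $u>2t$, which has probability at most
\[
\binom{5t}{2t}\left(\frac{5t}\nu\right)^{2t}\le\left(\frac{800t^2}{\nu^2}\right)^t.
\]
There are at most $(6e\nu/t)^t$ sets of size $t$. Hence (1) fails with probability at most $\sum_{t=1}^r(4800et/\nu)^t\le\sum_{t\ge1}3^{-t}<1$.

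Now fix vectors satisfying (1), and choose the bits $b_e$ independently and uniformly. By Hoeffding's inequality, a given $z$ violates less than a quarter of the equations with probability at most $e^{-3\nu/4}<2^{-\nu}$. So (2) holds for some choice.
\end{proof}

Fix such a system. Let $N=2^{42}$, and let $H$ be an $N\times N$ Hadamard matrix whose entries sum to zero. To get one, negate two rows of the $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere, and tensor the result with any Hadamard matrix of order $2^{40}$.

Put $d=N^\nu$, and index rows and columns by words $x,y\in[N]^\nu$. To the position $(x,y)$ we assign the vector $z=z(x,y)\in\F_2^\nu$ given by $H_{x_iy_i}=(-1)^{z_i}$. We say that $(x,y)$ \emph{violates} an equation if $z(x,y)$ does.

\begin{Lemma}\label{Gamma}
There are $d\times d$ matrices $\Gamma\ne0$ and $\Gamma^e$ $(e\in[6\nu])$ such that $\|\Gamma^e\|_1\le2^{-r}\|\Gamma\|_1$, and $\Gamma$ agrees with $\Gamma^e$ at every position that violates equation $e$.
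\end{Lemma}

\begin{proof}
For $v\in\F_2^\nu$, define the matrix $G_v$ by
\[
G_v(x,y)=(-1)^{z_1+\dots+z_\nu+v\cdot z},\qquad z=z(x,y).
\]
It is the tensor product of $\nu-|v|$ copies of $H$ and $|v|$ copies of the all-one matrix. These have trace norms $N^{3/2}$ and $N$ respectively, so
\begin{equation}\label{Gv}
\|G_v\|_1=d^{3/2}N^{-|v|/2}.
\end{equation}
Also, $\|G_0\|=\sqrt d$ and $\tr G_0^*G_0=d^2$. For $v\ne0$ we have $\tr G_0^*G_v=0$, because the entries of $H$ sum to zero.

Write $v_\Lambda=\sum_{e\in\Lambda}v_e$ and $b_\Lambda=\sum_{e\in\Lambda}b_e$. Put
\[
\Gamma=\sum_{|\Lambda|\le r}(-1)^{b_\Lambda}G_{v_\Lambda},\qquad
\Gamma^e=\sum_{|\Lambda|=r,\ e\notin\Lambda}(-1)^{b_\Lambda}G_{v_\Lambda}.
\]
At a position that violates $e$, the terms of $\Lambda$ and $\Lambda\cup\{e\}$ in $\Gamma$ cancel whenever $e\notin\Lambda$ and $|\Lambda|<r$. What remains is the entry of $\Gamma^e$.

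By Lemma~\ref{system}(1), only the empty set has $v_\Lambda=0$ among the terms of $\Gamma$. Hence $\tr G_0^*\Gamma=d^2$, and so $\|\Gamma\|_1\ge d^2/\|G_0\|=d^{3/2}$. On the other hand, Lemma~\ref{system}(1) and \eqref{Gv} give
\[
\|\Gamma^e\|_1\le\binom{6\nu}rN^{-r/2}d^{3/2}\le2^{20r}\,2^{-21r}d^{3/2},
\]
since $\binom{6\nu}r\le(240000e)^r\le2^{20r}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}\textup{(a)}]
Let $m\ge2$. Put $L=\lceil5\log m\rceil$, so that $m^2(3/4)^L<1$. Carry out the construction above with $r=500Lm$.

Consider a sequence of $L$ equations, and let $W\subseteq[\nu]$ be the set of variables occurring in them. Then $|W|\le5L$, and whether $(x,y)$ violates one of these equations depends only on the restrictions $x|_W$ and $y|_W$. A \emph{certificate} consists of such a sequence and of words $\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_m\in[N]^W$ such that every pair $(\xi_a,\zeta_b)$ violates at least one of the $L$ equations. Its rectangle is $S\times T$, where
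\[
S=\{x:x|_W\in\{\xi_1,\dots,\xi_m\}\},\qquad T=\{y:y|_W\in\{\zeta_1,\dots,\zeta_m\}\}.
\]
The certificates will be Alice's inputs. Their number is at most $(6\nu)^LN^{10Lm}$.

Any $m$ rows and $m$ columns lie in the rectangle of some certificate. Indeed, choose the $L$ equations independently and uniformly. By Lemma~\ref{system}(2), each of the $m^2$ positions satisfies all of them with probability at most $(3/4)^L$. So for some choice none does, and we take the restrictions of the given rows and columns as the words.

The rectangle of a certificate is a disjoint union of at most $m^2$ rectangles, on each of which a fixed equation $e$ is violated. There $\Gamma$ agrees with $\Gamma^e$. Passing to a submatrix does not increase the trace norm, so
\[
\|\Pi_S\Gamma\,\Pi_T\|_1\le m^22^{-r}\|\Gamma\|_1.
\]
Lemma~\ref{polar} now yields an $A\in\mathcal C_{2,d}$ with
\[
\sum_jA_j(R_j)\le m^2(6\nu)^L\,2^{420Lm}\,2^{-500Lm}.
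\]
Since $L\le6m$, we have $\log(6\nu)\le27+\log(6m^2)\le17m$. Also, $\log m^2\le Lm$. The right hand side is therefore at most $2^{-62Lm}<1$, and $A\notin\mathcal C_m$ by Lemma~\ref{test}(ii).

We have shown that $c(2,d)>m$ for a $d$ with $\log d=42\nu=O(m\log m)$. As $c(2,d)$ is nondecreasing in $d$, the claim follows.
\end{proof}

\begin{Rem}
Proposition~\ref{kappa} shows that any example of this kind must have $\kappa>2^{m-6}$. Thus the use of a state that is not maximally entangled is essential.
\end{Rem}

\section{Three or more letters}\label{more}

From now on, maximal entanglement will be enough. Fix $t$ orthonormal bases of $\C^d$, and let $R_h$ be a subset of the $h$-th basis. Call $(R_1,\dots,R_t)$ \emph{avoidable} if there is a POVM $M_1,\dots,M_t$ such that $M_hu=0$ for all $h$ and all $u\in R_h$.

\begin{Lemma}\label{avoid}
If every $(R_1,\dots,R_t)$ with $\sum_h|R_h|<K$ is avoidable, then $c(n,d)\ge\lfloor n/t\rfloor K$.
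\end{Lemma}

\begin{proof}
Assign $\lfloor n/t\rfloor$ letters to each basis. Bob measures in the basis of the letter he receives, and outputs the letter together with the vector he finds. Alice's inputs are the sets $R$ of fewer than $\lfloor n/t\rfloor K$ outputs. Given $R$, she selects for each basis the letter that occurs least often in $R$. The vectors paired with these letters in $R$ form sets $R_1,\dots,R_t$ of total size less than $K$. In \eqref{classical}, she takes $\beta=M_h/d$ for the $h$-th selected letter, and $\beta=0$ for all other letters. Then $\sigma=\one/d$, and Bob's output is never in $R$. Apply Lemma~\ref{test}(ii).
\end{proof}

We begin with three bases. Their role is to make the lower bound uniform in $n$ and $d$; recall that the unbounded advantage of a trit is due to Tavakoli \cite{T}. The next lemma is a version for subspaces of known criteria for the antidistinguishability of pure states \cite{CFS,JRS}.

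\begin{Lemma}\label{three}
Let $V_1$, $V_2$, $V_3$ be matrices with $d$ rows and with orthonormal columns. If $\|V_i^*V_j\|\le1/2$ for $i\ne j$, then there is a POVM $M_1,M_2,M_3$ with $M_hV_h=0$ for all $h$.
\end{Lemma}

\begin{proof}
Let $V=(V_1\ V_2\ V_3)$. Then $V^*V=N_1+N_2+N_3$, where
\[
N_3=\begin{pmatrix}\one/2&V_1^*V_2&0\\V_2^*V_1&\one/2&0\\0&0&0\end{pmatrix}\ge0,
\]
and $N_1$, $N_2$ are defined symmetrically. Each $N_h$ vanishes on $\ker V$, since $0\le N_h\le V^*V$. Let $W$ be the Moore--Penrose inverse of $V$, and put
\[
M_h=W^*N_hW+\tfrac13(\one-VW).
\]
This is a POVM with $V^*M_hV=N_h$. In particular, $V_h^*M_hV_h=0$.
\end{proof}

\begin{proof}[Proof of the first two bounds in Theorem~\ref{main}\textup{(c)}]
Put $s=\lfloor d/400\rfloor$. We claim that there are unitaries $U_1,U_2,U_3$ such that all $s\times s$ submatrices of $U_i^*U_j$ $(i\ne j)$ have norm at most $1/2$. We may assume that $d\ge400$. Take a $1/4$-net in the unit sphere of each $s$-dimensional coordinate subspace. Together, these nets have at most
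\[
\binom ds81^s\le(81ed/s)^s\le(32400e)^{d/400}\le e^{0.0285d}
\]
points. It suffices to have $|\langle u,U_i^*U_jv\rangle|\le1/4$ for all net points $u$ and $v$. For independent Haar unitaries, each of these conditions fails with probability $(15/16)^{d-1}\le e^{-0.064(d-1)}$. Since $3e^{0.057d-0.064(d-1)}<1$, the claim follows.

Apply Lemmas \ref{three} and \ref{avoid} to the three bases formed by the columns of the $U_h$. For $n\ge3$, we get
\[
c(n,d)\ge\lfloor n/3\rfloor\,\frac d{400}\ge\frac{nd}{2000}.
\]
By dense coding \cite{BW}, a qubit and one entangled pair of qubits carry four letters. Thus $q(2,d)\ge c(4,\lfloor d/2\rfloor)\ge\lfloor d/2\rfloor/400\ge d/1200$ for $d\ge2$. The case $d=1$ is trivial.
\end{proof}

To obtain the sharp constant, we must allow almost all of the outputs to be forbidden.

\begin{Pro}\label{many}
For every $0<\eta<1/2$ there is a $t$ such that, for all sufficiently large $d$, some $t$ orthonormal bases of $\C^d$ have the following property. For any Hermitian $Y$ with $\tr Y<0$, fewer than $\eta t$ of the bases contain $s=\lceil\eta d\rceil$ vectors on whose span the quadratic form of $Y$ is nonnegative.
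\end{Pro}

\begin{proof}
Choose $\theta>0$ such that $4(27\theta)^{\eta/2}\le1/e$, and put
\[
K=\left\lceil\frac4{\eta\theta^2}\right\rceil,\qquad\delta=\frac\eta{4(K+1)},\qquad b=\frac8{\eta^2\delta}.
\]
By a \emph{projection of a basis} we mean the projection onto the span of $s$ of its vectors. A basis has at most $2^d$ of these. We show that $t$ independent Haar random bases have the following two properties with probability tending to $1$ as $d\to\infty$, provided that $t$ is large in terms of $\eta$.
\begin{enumerate}
\item[(A)] Let $1\le r\le\delta d$, and let $Z$ be any subspace of dimension $(K+1)r$. Fewer than $\eta t$ bases have a projection $Q$ such that $\|Qz\|\le\theta\|z\|$ holds on an $r$-dimensional subspace of $Z$.
\item[(B)] Let $X$ be any Hermitian matrix and $P$ any projection with $\|X\|\le b$, $\tr X\le\eta d/4$ and $\tr XP\le-7d/8$. Fewer than $\eta t$ bases have a projection $Q$ with $\tr XQPQ\ge-\eta^2d/8$.
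\end{enumerate}
Note that an event of probability at most $p$ for one basis occurs for at least $\eta t$ of the bases with probability at most $2^tp^{\eta t}$.

\smallskip\emph{Proof of} (A). Take $\theta$-nets, in operator norm, of the isometries $B:\C^{(K+1)r}\to\C^d$ and of the isometries $C:\C^r\to\C^{(K+1)r}$. Their sizes are at most $(3/\theta)^{2(K+1)rd}$ and $(3/\theta)^{2(K+1)r^2}\le(3/\theta)^{\eta dr/2}$. Given $Z$, fix a net point $B$ within $\theta$ of an isometry onto $Z$. A projection $Q$ as in (A) then satisfies $\|QBC\|\le3\theta$ for some net point $C$.

To estimate the probability of this inequality, we may regard $Q$ as fixed and the columns of $BC$ as a random orthonormal sequence. Given the earlier columns, each column is uniform on the sphere of a subspace of dimension $d'\le d$. This subspace meets the range of $Q$ in dimension at least $s-r+1\ge h:=\lceil\eta d/2\rceil$. The squared length of the component of the column in a given $h$-dimensional subspace of the intersection has the distribution of the $h$-th smallest of $d'-1$ independent uniform points of $[0,1]$. So it is at most $9\theta^2$ with probability at most $2^d(3\theta)^{\eta d}$.

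For fixed $B$, the probability that a basis admits such $Q$ and $C$ is thus at most
\[
2^d(3/\theta)^{\eta dr/2}\bigl(2^d(3\theta)^{\eta d}\bigr)^r\le\bigl(4(27\theta)^{\eta/2}\bigr)^{dr}\le e^{-dr}.
\]
If $\eta t\ge1+2(K+1)\ln(3/\theta)$, then a union bound over $B$ and $r$ shows that (A) fails with probability at most $2^t\sum_{r\ge1}e^{-dr}$.

\smallskip\emph{Proof of} (B). Let $Q=U\Pi_SU^*$, with $|S|=s$ and $U$ a Haar unitary. By invariance, the expectation of $Q\otimes Q$ is a linear combination of the identity and the flip. Taking traces against these two, we find that $\mathbb E\,QPQ=\alpha P+\alpha'(\tr P)\one$, where
\[
\alpha=\frac{s(sd-1)}{d(d^2-1)},\qquad\alpha'=\frac{s(d-s)}{d(d^2-1)}.
\]
Here $\alpha\to\eta^2$ and $d\alpha'\to\eta(1-\eta)$. So the function $f(U)=\tr XQPQ$ has
\[
\mathbb Ef\le-\tfrac78\alpha d+\tfrac14\alpha'\eta d^2\le-\tfrac12\eta^2d
\]
for large $d$. It is Lipschitz in the Hilbert--Schmidt norm, with constant $\ell=4b\sqrt d$. Any $\ell$-Lipschitz real function of a Haar unitary of size $d$ exceeds its mean by $u$ or more with probability at most $\exp(-du^2/(12\ell^2))$ \cite[Corollary 17]{MM}. Take $u=\eta^2d/4$ and sum over $S$. For large $d$, the probability that a basis has a projection with $\tr XQPQ\ge-\eta^2d/4$ is then at most $e^{-ad^2}$, where $a>0$ depends only on $\eta$.

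The pairs $(X,P)$ in (B) contain a net of size $e^{a'd^2}$, with $a'$ depending only on $\eta$, that approximates $X$ within $\eta^2/16$ and $P$ within $\eta^2/(16b)$ in operator norm. Passing to the net changes $\tr XQPQ$ by at most $\eta^2d/8$. So (B) fails with probability at most $2^te^{(a'-a\eta t)d^2}$, which tends to $0$ if $t$ is large.

\smallskip
Now fix bases satisfying (A) and (B). Suppose that $\tr Y<0$, and that each of at least $\eta t$ bases has a projection $Q$ with $QYQ\ge0$. Call these projections \emph{good}. Let $\lambda_1\ge\dots\ge\lambda_d$ and $\mu_1\ge\dots\ge\mu_d$ be the eigenvalues of the positive and the negative part of $Y$, both taken psdh. Normalize so that $\sum\mu_i=d$; then $\sum\lambda_i<d$.

We claim that $\mu_r\le\lambda_{Kr+1}/\theta^2$ for $r\le\delta d$. We may assume that $\mu_r>0$. In an orthonormal eigenbasis of $Y$, let $V$ be spanned by the $r$ lowest eigenvectors, and let $Z$ be spanned by these and the $Kr$ highest ones. By (A), there is a good $Q$ whose compression $G$ to $Z$ has fewer than $r$ eigenvalues in $[0,\theta^2]$. Some unit vector $v\in V$ is orthogonal to the corresponding eigenvectors. Then $v=Gz$ for a $z\in Z$ with $\langle z,Gz\rangle\le\theta^{-2}$. The vector $w=Qz$ has $\|w\|^2\le\theta^{-2}$, and its component in $Z$ is $v$. Hence
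\[
0\le\langle w,Yw\rangle\le-\mu_r+\lambda_{Kr+1}\theta^{-2},
\]
as claimed. Since $\sum_r\lambda_{Kr+1}\le d/K$, we obtain
\[
\sum_{r\le\delta d}\mu_r\le\frac d{K\theta^2}\le\frac{\eta d}4.
\]

Form $X$ from $Y$ by replacing with zero the negative eigenvalues $-\mu_r$ with $r\le\delta d$, and also the eigenvalues greater than $b$. Since $\mu_r\le d/r$, the spectrum of $X$ lies in $[-1/\delta,b]$. Let $P$ be the projection onto the negative spectral subspace of $X$. Then $\tr X\le\eta d/4$ and $\tr XP\le-d+\eta d/4\le-7d/8$, so (B) applies.

However, $X\ge Y-Y'$, where $Y'$ is the part of $Y$ with eigenvalues greater than $b$, and $Y'$ has rank at most $d/b$. So for every good $Q$, the matrix $QXQ$ has at most $d/b$ negative eigenvalues, each at least $-1/\delta$. Thus $\tr XQPQ\ge-d/(b\delta)=-\eta^2d/8$ for every good $Q$, contradicting (B).
\end{proof}

\begin{proof}[Proof of the limits in Theorem~\ref{main}\textup{(c)}]
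Take the bases of Proposition~\ref{many}, and let $\sum_h|R_h|<(1-2\eta)td$. Then more than $\eta t$ of the bases have at least $\eta d$ vectors outside their set $R_h$. Consider the cone of all sums $\sum_hM_h$, where $M_h$ is psdh and annihilates $R_h$. This cone is closed, because a bound on such a sum bounds its terms. If it did not contain $\one$, then separation would give a Hermitian $Y$ with $\tr Y<0$ whose quadratic form is nonnegative on $R_h^\perp$ for every $h$. This is excluded by the Proposition. So $(R_1,\dots,R_t)$ is avoidable, and Lemma~\ref{avoid} gives
\[
c(n,d)\ge(1-2\eta)(n-t)d
\]
for all large $d$. Together with \eqref{nd}, this proves the first limit.

For $d>n$, the second limit follows from the first. For $d\le n$, dense coding gives $q(n,d)=nd$ exactly. Indeed, let $\omega=e^{2\pi i/d}$, and let $e_j$ denote the standard basis vectors, with indices taken modulo $n$ in the first factor. The $nd$ vectors
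\[
\frac1{\sqrt d}\sum_{j=1}^d\omega^{bj}e_{j+a}\otimes e_j\qquad(a\in[n],\ b\in[d])
\]
are orthonormal, and they all have the marginal $\one/d$. So the identity matrix of size $nd$ is in $\mathcal Q_{n,d}$, and it is not in $\mathcal C_{nd-1}$.
\end{proof}

Measured in bits, the cost of replacing an assisted message is thus $\log(nd)+O(1)$ for every $n\ge2$, except for the classical bit, where it is $(1+o(1))\log\log d$. In terms of letters, the two bounds in Theorem~\ref{main}(a) still differ by a factor of order $\log\log d$. This factor comes from the $L$ equations that a certificate needs in order to cover $m^2$ positions at once. We do not know whether it can be removed.

\end{document}
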